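# Proof Identity in Arbitrary BV-Categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acclavio, Straßburger and Zamdzhiev identify BV proofs by their atomic flows and prove soundness for *strong* BV-categories, which map faithfully and strictly into a compact closed category. We remove this hypothesis. Every proof has a cut-free form with the same interpretation in all BV-categories, and we give sound and complete equations for these forms. The resulting proof identity is strictly finer than equality of atomic flows. The separating example also shows that recognising the flows of BV proofs is NP-complete. Finally, we refute the conjecture that yanking can be realised for derivations with arbitrary premise.

## 1 Introduction

System BV [7] adds to multiplicative linear logic with mix a connective ◁ that is non-commutative and its own dual. It is closely related to pomset logic [14], but has fewer theorems [11]. Blute, Panangaden and Slavnov proposed *BV-categories* as its semantics [5], and Hefford and Wilson obtained many examples from the Chu construction [8].

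Which proofs does a BV-category identify? The best answer so far is due to Acclavio, Straßburger and Zamdzhiev [1]. They show that cut elimination acts on atomic flows by yanking. They deduce that proofs with the same yanked flow are equal in every *strong* BV-category, that is, one with a faithful, strictly structure-preserving functor into a strict compact closed category. For arbitrary BV-categories they leave open both soundness and the right notion of proof identity. Hirata and Tsukada [9] still describe soundness as partially open.

We obtain the following results.

1. Cuts can be eliminated without changing the interpretation in **any** BV-category. Two proofs are equal in all BV-categories exactly when their normal forms are related by the duoidal axioms and two rule permutations (Theorem 12 and Corollary 13).
2. Equality of flows is sound whenever certain canonical maps are monic (Theorem 14). This removes the strictness hypothesis, as conjectured in [1]. Some hypothesis is needed: two cut-free proofs with the same flow can have different interpretations (Theorem 20).
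3. Deciding whether a linking is the flow of a BV proof is NP-complete (Theorem 21). So the correctness criterion asked for in [1] cannot be polynomial unless P = NP.
4. The conjecture of [1] on yanking without cut elimination is false (Theorem 22).

The first result lifts from provability to proofs the semantic cut elimination of Atkey and Kokke [2], which builds on Okada's method [12]. That the Chu construction yields BV-categories is due to Hefford and Wilson [8]. Our normal derivations resemble Retoré's calculus of ordered sequents [14], with a stronger branching rule. Our main counterexample joins two copies of a variant of the formula with which Nguyễn and Straßburger separated BV from pomset logic [11].

**Outline of the paper.** Sections 2 and 3 fix notation and introduce normal derivations. Section 4 proves soundness and Section 5 completeness. Section 6 compares the result with atomic flows, and Section 7 treats correctness and yanking.

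## 2 Preliminaries on BV and BV-Categories

Formulas are built from literals $a,\bar a$ and a unit $I$ by ⊗, ◁ and ⅋. Negation $\bar A$ fixes $I$ and ◁ and exchanges ⊗ with ⅋. The rules of SBV, applicable in any context, are

$$
\begin{array}{ll}
\mathsf{ai}{\downarrow}: I\to a⅋\bar a & \mathsf q{\downarrow}:(A⅋B)◁(C⅋D)\to(A◁C)⅋(B◁D)\\
\mathsf{ai}{\uparrow}: a⊗\bar a\to I & \mathsf q{\uparrow}:(A◁B)⊗(C◁D)\to(A⊗C)◁(B⊗D)\\
\equiv & \mathsf s: A⊗(B⅋C)\to(A⊗B)⅋C .
\end{array}
$$

An instance of ≡ is a specified associativity or unit law, or commutativity of ⊗ or ⅋, in either direction. System BV omits the two ↑-rules.

A *proof* is a derivation $I\to A$, and a *refutation* is a derivation $A\to I$. Negating a derivation $\Phi:A\to B$ and turning it upside down gives its *mirror* $\bar\Phi:\bar B\to\bar A$, with commutativity inserted where needed. Mirroring exchanges ↑ with ↓ and proofs with refutations.

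Tracing literals through a proof pairs up the literal occurrences of its conclusion. This pairing is its *linking*. The yanked atomic flow of a proof amounts to its linking, so two proofs are equivalent in the sense of [1] exactly when their linkings agree. A formula is *balanced* if each of its atoms occurs exactly once with each sign. It then has only one linking.

We write $\mathbf A=(A_1,A_2)$ for pairs, let all operations act componentwise on pairs, and put $T\mathbf A=A_1◁A_2$.

**Definition 1.** A *physical duoidal category* [16] has a symmetric monoidal structure $(⊗,I)$, a monoidal structure $(◁,I)$, and a natural map $w:T\mathbf A⊗T\mathbf B\to T(\mathbf A⊗\mathbf B)$ such that:

- (D1) $w$ and $I\cong I◁I$ make $T$ a symmetric lax monoidal functor;
- (D2) the associator and unitors of ◁ are monoidal natural transformations.

A *BV-category* is a ∗-autonomous category $\mathbf C$, in which $I$ is the unit of both ⊗ and ⅋, with physical duoidal structures $(⊗,◁,w)$ on $\mathbf C$ and $(⅋,◁,w')$ on $\mathbf C^{\mathrm{op}}$. Writing $s$ for the linear distributivity, we require:

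- (D3) $w'\circ Ts\circ w=(w⅋1)\circ s\circ(1⊗w')$ as maps $T\mathbf A⊗T(\mathbf B⅋\mathbf C)\to T(\mathbf A⊗\mathbf B)⅋T\mathbf C$.

This is the BV-category with negation of [5], as spelled out in [1, Appendix B], after transport along the given isomorphisms between the units. The symmetric version of (D3) follows from (D1). No strictness is assumed.

A valuation of the atoms determines an interpretation $⟦\cdot⟧$, with $⟦\mathsf q{\uparrow}⟧=w$ and $⟦\mathsf q{\downarrow}⟧=w'$. We often omit the brackets, the unitors, and the symmetric monoidal isomorphisms of ⊗. We write $w_3$ for $w\circ(w⊗1)=w\circ(1⊗w)$.

Let $\varepsilon_A:A⊗\bar A\to I$ interpret the usual derivation of the general cut. In particular, $\varepsilon_{T\mathbf A}=T\varepsilon_{\mathbf A}\circ w$. An *element* of $A$ is a morphism $x:\Gamma\to A$. For elements $x$ of $A$ and $y$ of $\bar A$, put $\langle x,y\rangle=\varepsilon_A\circ(x⊗y)$.

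The map $(\varepsilon⅋1)\circ s:\bar A⊗(A⅋B)\to B$ *evaluates* an element $p$ of $A⅋B$ at an element $x$ of $\bar A$, giving an element $p(x,-)$ of $B$. The element $p(-,y)$ of $A$ is defined symmetrically. The *transpose* $f^t$ of $f$ is characterised by $\langle fx,y\rangle=\langle x,f^ty\rangle$.

**Lemma 2.** *The map $\varepsilon_A$ exhibits $⟦\bar A⟧$ as a dual of $⟦A⟧$, and $⟦\bar\Phi⟧=⟦\Phi⟧^t$. The following equations and their symmetric versions hold:*

$$
\begin{aligned}
&\langle p,x⊗y\rangle=\langle p(x,-),y\rangle=\langle p(-,y),x\rangle &&(1)\\
&((f⅋g)p)(x,-)=g(p(f^tx,-)) &&(2)\\
&(s(x⊗p))(-,z)=x⊗p(-,z),\qquad (s(x⊗p))(u,-)=p(u(x,-),-) &&(3)\\
&\langle T\mathbf x,T\mathbf y\rangle=T\langle\mathbf x,\mathbf y\rangle\circ w &&(4)\\
&(w'\,T\mathbf p)(T\mathbf x,-)=T(\mathbf p(\mathbf x,-))\circ w &&(5)
\end{aligned}
$$

*The symmetry of ⅋ exchanges the two evaluations. Its associator preserves the three* double evaluations*, in which two of three arguments are supplied. For its unitor $\rho$ and an element $p$ of $A⅋I$, we have $p(-,e)=\rho p⊗e$ and $p(x,-)=\langle\rho p,x\rangle$.*

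*Proof.* Everything not involving ◁ is standard for ∗-autonomous categories.

Given units $\iota_i:I\to\bar A_i⅋A_i$ of dualities, take $w'\circ T\iota$ as the unit for $T\mathbf A$. By (D3), naturality and the unit laws in (D1), each triangle composite for $T\mathbf A$ is $T$ applied to those for $\mathbf A$. It is therefore an identity.

Equation (4) is naturality of $w$. Equation (5) follows from

$$(T\varepsilon⅋1)\circ(w⅋1)\circ s\circ(1⊗w')=(T\varepsilon⅋1)\circ w'\circ Ts\circ w=T((\varepsilon⅋1)\circ s)\circ w.$$

By (4) and (D2), transposition commutes with ◁ and sends its associator and unitors to their inverses. Finally, (1), (4) and (5) give

$$\langle w'\,T\mathbf p,\;T\mathbf x⊗T\mathbf y\rangle=T\langle\mathbf p,\mathbf x⊗\mathbf y\rangle\circ w_3=\langle T\mathbf p,\;w(T\mathbf x⊗T\mathbf y)\rangle,\qquad(6)$$

so $w$ and $w'$ are transposes of each other. ∎

## 3 Normal Derivations

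Elements are most convenient for refutations, so we normalise those and mirror the result at the end.

**Definition 3.** *Normal derivations* are generated by composition, ⊗ and ◁ from identities and two kinds of generators.

- The *passive* generators are $\mathsf q{\uparrow}$ and the instances of ≡ for ⊗ and ◁.
- The *active* generators are $\mathsf{ai}{\uparrow}$ and, for each normal refutation $\pi:A⊗K\to I$, the *par rules*
$$l(\pi):(A⅋B)⊗K\to B,\qquad r(\pi):(B⅋A)⊗K\to B.$$

A par rule abbreviates a switch to $(A⊗K)⅋B$ followed by $\pi⅋B$, with the necessary instances of ≡. Thus the mirror of a normal refutation is a BV proof.

**Definition 4.** Let ≈ be the least congruence on normal derivations, also with respect to $l$ and $r$, that contains the axioms of a physical duoidal category and:

- (E1) $l(\pi\circ(1⊗f))\approx l(\pi)\circ(1⊗f)$ for normal $f:K'\to K$, and likewise for $r$;
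- (E2) $\pi'\circ(l(\pi)⊗1)\approx\pi\circ(r(\pi')⊗1)$ as refutations of $(A⅋B)⊗K⊗L$, for $\pi:A⊗K\to I$ and $\pi':B⊗L\to I$.

Formulas and normal derivations modulo ≈ form a physical duoidal category $\mathbf N$.

These equations hold in every BV-category. Indeed, (E1) is naturality of $s$, and both sides of (E2) are the canonical map to $(A⊗K)⅋(B⊗L)$ followed by $\pi⅋\pi'$.

A *step* is a generator in a context whose hole is not inside a par. Up to ≈, every normal derivation is a sequence of steps. The *factors* of a formula are its occurrences of literals and par-formulas that are not inside a par. We write $x<y$ if the connective separating two factors is ◁, with $x$ on its left. This is a partial order, and passive steps can only enlarge it. We use the following known converse.

**Proposition 5** ([4] for existence; [16] and [15, Theorem 5.7]). *Every monotone bijection from the factors of $A$ to those of $B$ that matches equal formulas is induced by a passive derivation $A\to B$. This derivation is unique up to the axioms of a physical duoidal category.*

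Uniqueness is needed only for Theorem 14.

## 4 Cut Elimination is Sound. In Every BV-Category.

Fix a BV-category and a valuation. In this section the domain and codomain of an element are specified formulas. An element is *normal* if it interprets a normal derivation between them. The next definition plays the role of the splitting lemma of [7].

**Definition 6.** The *good* elements of $A$ are defined by induction on the size of $A$.

- If $A$ is a literal or $I$, they are the normal elements.
- If $A=B\odot C$ with $\odot\in\{⊗,◁\}$, they are the elements $(x\odot y)\circ f$ with $x,y$ good and $f$ normal.
- If $A=B⅋C$, they are the $p$ such that $p(x,-)$ and $p(-,y)$ are good for all good elements $x$ of $\bar B$ and $y$ of $\bar C$.

**Lemma 7.**

1. *If $x$ is good and $f$ is normal, then $x\circ f$ is good.*
2. *If $x$ and $y$ are good elements of $A$ and $\bar A$, then $\langle x,y\rangle$ is normal.*
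3. *The identity of $A$ is good.*

*Proof.* Each part is an induction on the size of $A$. The first is immediate from $(p\circ f)(x,-)=p(x,-)\circ(f⊗1)$.

For the second, use $\mathsf{ai}{\uparrow}$ for literals and the unitor for $I$. For ◁ use (4), noting that $w$ is normal. For a par paired with a tensor, (1) gives $\langle p,(x⊗y)\circ f\rangle=\langle p(x,-),y\rangle\circ(1⊗f)$, which is normal by induction.

For the third, only $A=B⅋C$ needs an argument. Let $x$ be a good element of $\bar B$. By induction and part 2, $\langle 1_B,x\rangle$ interprets a normal refutation $\pi$. Then $1_A(x,-)=1_C\circ⟦l(\pi)⟧$, which is good by induction and part 1. The other evaluation is symmetric. ∎

**Lemma 8.** *The interpretation of every SBV derivation sends good elements to good elements.*

*Proof.* We first treat rules without context, using Lemma 7.1 throughout.

- For $\mathsf q{\uparrow}$, naturality gives $w\circ(T\mathbf x⊗T\mathbf y)\circ f=T(\mathbf x⊗\mathbf y)\circ w\circ f$, which is good. The other passive generators are handled by naturality in the same way. For the unit laws, recall that good elements of $I$ are normal.
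- For $\mathsf{ai}{\uparrow}$, use Lemma 7.2. For $\mathsf{ai}{\downarrow}$, evaluating $⟦\mathsf{ai}{\downarrow}⟧\circ e$ at $x$ gives $e⊗x$, which is normal.
- For $\mathsf s$ and $\mathsf q{\downarrow}$, the right-hand sides of (3) and (5) are good when their arguments are.
- Commutativity of ⅋ is clear. For either bracketing, an element of a threefold par is good exactly when its double evaluations at good elements are good. This handles associativity.
- If $p$ is a good element of $A⅋I$, then $\rho p=p(-,1_I)$ is good. The converse follows from the last formulas of Lemma 2 and Lemma 7.2.

Now consider the morphisms $f$ such that both $f$ and $f^t$ preserve good elements. This class is closed under composition. It is closed under ⊗, ◁ and ⅋ by Definition 6 and (2). It contains the instances of ≡, whose transposes are again such instances. It therefore contains every rule, since the mirror of a rule is a rule up to ≡. Hence it contains every derivation. ∎

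**Proposition 9.** *For every refutation $\Phi$ there is a normal refutation $f$ with the same premise and $⟦f⟧=⟦\Phi⟧$.*

*Proof.* By Lemmas 7.3 and 8, $⟦\Phi⟧\circ 1$ is a good element of $I$. ∎

So far $f$ may depend on the category. The next section removes this dependence.

## 5 A Complete Model of BV

Let $\mathbf D$ be the category of presheaves on $\mathbf N$, with Yoneda embedding $\mathsf y$. Day convolution [6] extends ⊗ and ◁ to $\mathbf D$, cocontinuously in each variable and with common unit $I=\mathsf yI$. The tensor ⊗ is symmetric and closed. By cocontinuity, $w$ and its axioms extend from representables. So $\mathbf D$ is physical duoidal, and $\mathsf y$ preserves this structure.

Let $\mathbf{Ch}$ be the Chu construction on $\mathbf D$ with dualising object $I$. An object $X$ consists of presheaves $X^+,X^-$ and a pairing $X^+⊗X^-\to I$. A morphism $X\to Y$ consists of maps $f^+:X^+\to Y^+$ and $f^-:Y^-\to X^-$ that are adjoint for the pairings. We use these standard facts [3]:

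- $\mathbf{Ch}$ is ∗-autonomous. Duality exchanges the two components, and the unit $(I,I)$ is self-dual.
- The functor $(-)^+$ preserves the symmetric monoidal structure ⊗.
- A map $p:\Gamma\to(X⅋Y)^+$ is the same as two evaluation maps $\Gamma⊗X^-\to Y^+$ and $\Gamma⊗Y^-\to X^+$ satisfying the second equation in (1).

In this section an element of $X$ is a map into $X^+$. The statements of Lemma 2 not involving ◁ hold for these elements, by applying $(-)^+$.

The following is an instance of the construction of [8]. We include a proof because we need the explicit structure.

**Proposition 10.** *$\mathbf{Ch}$ is a BV-category, and $(-)^+$ preserves its physical duoidal structure $(⊗,◁,w)$.*

*Proof.* Put $(X◁Y)^\pm=X^\pm◁Y^\pm$, with the pairing given by (4). By (D2), the associator and unitors of $\mathbf D$, each paired with its inverse, are morphisms of $\mathbf{Ch}$. They make ◁ monoidal.

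Define $w'^+$ by (5) and its symmetric version, and let $w'^-$ be the map $w$ of $\mathbf D$. Computation (6), made with either evaluation, uses only (D1) in $\mathbf D$. It shows that the two evaluations are compatible and that $w'^+$ is adjoint to $w'^-$. Define $w$ in $\mathbf{Ch}$ as the dual of $w'$.

The axioms, with both versions of (D3), are closed under duality. It therefore suffices to check their $+$-components. For $w$ these are axioms of $\mathbf D$. Every other axiom ends in a par, so we compare evaluations.

- *Naturality of $w'$.* By (2) and (5), both sides evaluate to $T(\mathbf g(\mathbf p(\mathbf f^t\mathbf x,-)))\circ w$.
- *(D1) for $w'$.* Symmetry holds by definition. For associativity, each double evaluation of either side is $T$ of the corresponding double evaluation of $\mathbf p$, preceded by $w_3$. The unitor of ⅋ is evaluation at $1_I$, so (5) reduces the unit law to that of $w$.
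- *(D2) for $w'$.* Evaluate at $x_1◁(x_2◁x_3)$, at $x◁1_I$, or at $1_I◁x$. By (2) and (5), both sides become the same ◁-product of evaluations, preceded by the two sides of the corresponding axiom (D2) of $\mathbf D$.
- *(D3).* Apply both sides to $T\mathbf x⊗T\mathbf p$ and use (2), (3), (5) and $w^t=w'$. At $T\mathbf z$, both evaluate to $T(\mathbf x⊗\mathbf p(-,\mathbf z))\circ w_3$. At $T\mathbf u$, both evaluate to $T(\mathbf p(\mathbf u(\mathbf x,-),-))\circ w_3$. The other version is symmetric. ∎

The *canonical valuation* sends $a$ to $(\mathsf ya,\mathsf y\bar a)$ with pairing $\mathsf y(\mathsf{ai}{\uparrow})$.

**Lemma 11.** *If two normal refutations of $A$ have the same canonical interpretation in $\mathbf{Ch}$, then they are related by ≈.*

*Proof.* We omit $\mathsf y$ on morphisms and define elements $\eta_A:\mathsf yA\to⟦A⟧^+$. For literals and $I$, take the identity. For $\odot\in\{⊗,◁\}$, take $\eta_{A\odot B}=\eta_A\odot\eta_B$.

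Given $x:\mathsf yK\to⟦A⟧^-$, the Yoneda lemma makes $\langle\eta_A,x\rangle$ a morphism $A⊗K\to I$ of $\mathbf N$, and similarly for $z:\mathsf yL\to⟦B⟧^-$. Put

$$\eta_{A⅋B}(x,-)=\eta_B\circ l(\langle\eta_A,x\rangle),\qquad \eta_{A⅋B}(-,z)=\eta_A\circ r(\langle\eta_B,z\rangle).$$

By (E1), these assignments are natural in $K$ and $L$, so they define evaluation maps. By (E2), they satisfy the second equation in (1). Hence they define $\eta_{A⅋B}$.

We claim that $⟦f⟧^+\circ\eta_A=\eta_B\circ f$ for every normal $f:A\to B$, by induction on $f$. Composition, ⊗, ◁ and the passive generators are covered because $(-)^+$ and $\mathsf y$ preserve the duoidal structure. The case of $\mathsf{ai}{\uparrow}$ is the choice of valuation.

For $l(\pi)$ with $\pi:A⊗K\to I$, let $h:⟦K⟧\to⟦A⟧^\perp$ be the currying of $⟦\pi⟧$, and put $x=h^+\circ\eta_K$. By induction, $\langle\eta_A,x\rangle=⟦\pi⟧^+\circ\eta_{A⊗K}=\pi$. Therefore

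$$⟦l(\pi)⟧^+\circ(\eta_{A⅋B}⊗\eta_K)=\eta_{A⅋B}(x,-)=\eta_B\circ l(\pi).$$

The case of $r$ is symmetric. For $B=I$, the claim recovers the class of $f$ as $⟦f⟧^+\circ\eta_A$. ∎

This brings us to the main theorem.

**Theorem 12 (Soundness and Completeness).** *Every SBV refutation $\Phi$ has a normal refutation $\mathrm{nf}(\Phi)$ of the same formula, unique up to ≈, such that $⟦\mathrm{nf}(\Phi)⟧=⟦\Phi⟧$ in every BV-category under every valuation. For refutations $\Phi,\Psi$ of the same formula, the following are equivalent:*

1. *$\mathrm{nf}(\Phi)\approx\mathrm{nf}(\Psi)$;*
2. *$⟦\Phi⟧=⟦\Psi⟧$ in every BV-category under every valuation;*
3. *$⟦\Phi⟧=⟦\Psi⟧$ in $\mathbf{Ch}$ under the canonical valuation.*

*Proof.* Obtain $\mathrm{nf}(\Phi)$ from Proposition 9 in $\mathbf{Ch}$. It is unique by Lemma 11.

Given another BV-category $\mathbf C$ with a valuation, apply Proposition 9 in $\mathbf C\times\mathbf{Ch}$. The resulting $f$ agrees with $\Phi$ in both categories. Lemma 11 gives $f\approx\mathrm{nf}(\Phi)$, so $\mathrm{nf}(\Phi)$ agrees with $\Phi$ in $\mathbf C$.

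Now 1 implies 2 because ≈ is sound, 2 implies 3 trivially, and 3 implies 1 by Lemma 11. ∎

The theorem covers all derivations $\Phi:A\to B$, since $⟦\Phi⟧$ and the interpretation of the refutation $\varepsilon_B\circ(\Phi⊗\bar B)$ determine each other.

**Corollary 13.** *For every SBV proof $\Phi$ there is a BV proof $\Phi'$ of the same formula with $⟦\Phi'⟧=⟦\Phi⟧$ in every BV-category. It has the same linking as $\Phi$.*

*Proof.* Take the mirror of $\mathrm{nf}(\bar\Phi)$ and use Lemma 2. For the last claim, interpret each atom as $\mathbb C^2$ and all three connectives as the tensor product. A proof with linking $\lambda$ and $k$ closed loops denotes $2^k$ times the 0/1-tensor of $\lambda$, which determines $\lambda$. ∎

## 6 When are Atomic Flows Enough?

### 6.1 A Sufficient Condition

With units, $\mathsf q{\uparrow}$ and $\mathsf q{\downarrow}$ give derivations $B⊗C\to B◁C\to B⅋C$. Let $m_A$ be the derivation with premise $A$ that uses them to replace every connective by ⅋.

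**Theorem 14.** *If $⟦m_A⟧$ is monic, then any two SBV proofs of $A$ with the same linking have the same interpretation.*

*Proof.* Compose the proofs with $m_A$, mirror them and normalise. We get normal refutations $f,g$ of a formula whose only connective is ⊗. Their linkings agree by Corollary 13. It suffices to show $f\approx g$.

For par-free $B$, let $B^⊗$ be $B$ with ◁ replaced by ⊗, and let $n_B:B^⊗\to B$ be the evident passive derivation. For each step $h:B\to B'$ we have $h\circ n_B\approx n_{B'}\circ h'$. If $h$ is an $\mathsf{ai}{\uparrow}$ step, then $h'$ is one too, by naturality. If $h$ is passive, then $h'$ is a symmetric monoidal isomorphism, by Proposition 5.

So we may assume that $f$ and $g$ consist of such isomorphisms and $\mathsf{ai}{\uparrow}$ steps. By coherence for symmetric monoidal categories, they then depend only on their linking. ∎

Suppose that $V$ is a faithful functor into a compact closed category, that it inverts $w$ and $w'$, and that there are natural isomorphisms $V(A\odot B)\cong VA⊗VB$ for all three connectives. Then $V⟦m_A⟧$ is invertible, so $⟦m_A⟧$ is monic. Theorem 14 thus covers strong BV-categories. It also covers the examples of [1] without passing to skeletons.

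### 6.2 An Obstruction to Refutability

**Definition 15.** A *system* is a finite directed graph whose vertices, called *sides*, are grouped into pairs $\{S,S^*\}$.

A *move at $S$* is allowed if no arc joins $S$ and $S^*$ in either direction. It deletes both sides. It adds $R\to R'$ between remaining sides whenever there were arcs $R\to S_1$ and $S_2\to R'$ with $S_1,S_2\in\{S,S^*\}$ not both equal to $S^*$. A system is *solvable* if some sequence of moves empties it.

Deleting pairs or arcs preserves solvability, since the remaining moves can be played as before.

Call a balanced formula $B$ *simple* if each par factor has the form $A_S⅋A_{S^*}$, where both arguments are non-empty tensors of literals whose duals are factors of $B$. The duals of the literals in $A_S$ are the *ports* of $S$. A literal factor is *inner* if its dual is also a factor. A *path* from $x$ to $y$ is a chain

$$x<z_1,\quad \bar z_1<z_2,\quad\dots,\quad\bar z_k<y\qquad(k\ge0,\ z_i\text{ inner}).$$

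A *cycle* is a path from $\bar z$ to $z$ with $z$ inner. The system $H(B)$ has one pair for each par factor, and an arc $R\to R'$ if a path leads from a port of $R$ to a port of $R'$.

Steps preserve simplicity. In a par step

$$B=C[(A_S⅋A_{S^*})⊗K]\ \to\ C[A_{S^*}]=B',\qquad(7)$$

where the par may have either order, the formula $A_S⊗K$ has a normal refutation. It is therefore balanced, and hence simple too. Let $M$ consist of $S$ and the sides in $K$.

**Lemma 16.** *If a simple formula $B$ has a normal refutation, then $B$ has no cycle and $H(B)$ is solvable. If the refutation starts with (7), then:*

1. *no arc of $H(B)$ joins $S^*$ to a side in $M$, in either direction;*
2. *for sides $R,R'$ of $B'$, the system $H(B')$ has $R\to R'$ whenever $H(B)$ has this arc, or has arcs $R\to S_1$ and $S_2\to R'$ with $S_1,S_2\in M\cup\{S^*\}$ not both equal to $S^*$.*

*Proof.* We use induction on the number of steps, including those inside par rules. The case $B=I$ is trivial. Let $B\to B'$ be the first step. If it is passive, all paths persist and we are done.

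Otherwise, call the factors of the rewritten subformula the *block*. An inner literal lies in the block exactly when its dual does. A factor outside the block has the same order relation to all its members, and to the factors that replace them. So if a path enters the block and later leaves it, that part can be omitted by transitivity.

A cycle with a literal outside the block would thus give a cycle in $B'$. A cycle inside the block is impossible for $\mathsf{ai}{\uparrow}$, and for (7) it would be a cycle in $A_S⊗K$. Hence $B$ has no cycle. For $\mathsf{ai}{\uparrow}$, we also get $H(B)\subseteq H(B')$, which finishes that case.

Consider (7). Since $A_S⊗K$ is balanced, the ports in the block are exactly those of $M$. Suppose a path joins the block to a port $y$ of $S^*$. Keep the part between $y$ and the nearest visit to the block, and replace that endpoint by $\bar y$. This is a cycle in $B'$, which proves 1.

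For 2, an arc $R\to R'$ persists by omitting the block. A path into the block and a path out of it compose by transitivity. A path into the block can also be redirected in $B'$ to $\bar y$, for any port $y$ of $S^*$. As $y$ is inner in $B'$, it then composes with a path from $y$. The remaining case is symmetric.

A path cannot leave the block and return, since the part outside would close to a cycle. So the sides in $K$ span in $H(B)$ a subsystem of $H(A_S⊗K)$, which is solvable by induction. Play its solution in $H(B)$. This adds an arc between remaining sides only from a predecessor of a side in $K$ to a successor of one. By 1, the move at $S$ is now allowed. By 2, its result is contained in $H(B')$, which is solvable. ∎

**Definition 17.** A *segment* of a system is one of the following, where further arcs are allowed:

- type 1: one pair, with *entry* $S$ and *exit* $S^*$;
- type 2: two pairs with $S\to R\to S^*\to R^*$, with entry $S$ and exit $R^*$;
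- type 3: three pairs with $X\to U$ and $X^*\to Q\to U^*\to Q^*\to X^*$, with entry $X$ and exit $U$.

A *ring* is a cyclic sequence of one or more disjoint segments, with an arc from each exit to the next entry.

**Lemma 18.** *A system containing a ring is not solvable.*

*Proof.* We show that every move leaves a ring. This is clear for moves outside the ring. A ring consisting of a single type 1 segment is an arc within a pair, so no move at that pair is allowed. In a longer ring, a move in a type 1 segment joins its two neighbours.

For the other types, let $i$ be the preceding exit and $o$ the next entry.

| Type | Move at | New arcs | Result |
|---|---|---|---|
| 2 | $S$ | $i\to R$ | type 1 |
| 2 | $R^*$ | $S^*\to o$ | type 1 |
| 2 | $R$ or $S^*$ | $S\to S^*$ or $R\to R^*$ | a new ring |
| 3 | $X$ | $i\to Q$, $Q^*\to U$ | type 2 from $Q$ to $U$ |
| 3 | $U$ | $X\to Q^*$, $Q\to o$ | type 2 from $X$ to $Q$ |
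| 3 | $Q$ | $X^*\to U^*$ | two segments of type 1 |
| 3 | $Q^*$ | $U^*\to X^*$ | a new ring, with $X\to U$ |
| 3 | $X^*$ or $U^*$ | $Q^*\to Q$ or $Q\to Q^*$ | a new ring |

The table also applies to a ring of one segment. Its entry and exit lie in different pairs, so the side $i$ or $o$ that is used survives the move. ∎

### 6.3 Two Proofs with One Flow

Every system $H$ without isolated sides comes from a simple formula. Take atoms $e_0,e_1$ for each arc $e$. Let $A_S$ be the tensor of the $\bar e_0$ for $e$ leaving $S$ and the $\bar e_1$ for $e$ entering $S$. Then

$$F_H=\bigotimes_{\{S,S^*\}}(A_S⅋A_{S^*})\ ⊗\ \bigotimes_e(e_0◁e_1)$$

satisfies $H(F_H)=H$.

Let $H_0$ consist of the two squares

$$X\xrightarrow{a}P\xrightarrow{b}U\xrightarrow{c}P^*\xrightarrow{d}X,\qquad X^*\to Q\to U^*\to Q^*\to X^*,$$

and put $F=F_{H_0}$. Exchanging the squares is a symmetry of $H_0$, and so is giving both a half-turn.

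Given a normal refutation of $F$ as a sequence of steps, let $B$ be the premise of its first active step. Then $H_0\subseteq H(B)$. Call the refutation *forward* if $H(B)$ has $X\to U$ or $X^*\to U^*$. Call it *backward* if $H(B)$ has $U\to X$ or $U^*\to X^*$.

**Lemma 19.** *Every normal refutation of $F$ is forward or backward, but not both. Its direction is invariant under ≈.*

*Proof.* The arcs $X\to U$ and $U\to X$ would give a ring with one segment of type 3. The arcs $X\to U$ and $U^*\to X^*$ would give a ring with two segments of type 1. By symmetry and Lemmas 16 and 18, no refutation has both directions.

Since $F$ has no inner literals, the first active step has the form (7). By symmetry, assume $S=P$ or $S=X$.

If $S=P$, Lemma 16.1 gives $X,U\notin M$. Then $a_1,b_0$ lie in the block and $a_0,b_1$ lie outside it. Hence $a_0<b_1$ in $B$, and the refutation is forward.

If $S=X$, Lemma 16.1 gives $Q,Q^*\notin M$. We apply Lemma 16.2 in three cases.

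- If $P,P^*\notin M$, then $H(B')$ has $P^*\to P$.
- If $U,U^*\in M$, then it has $Q\to Q^*$.
- Otherwise $P,P^*\in M$ and $U,U^*\notin M$, and it has $Q\to U^*\to Q^*\to U\to Q$.

Each case gives a ring, so $S=X$ is impossible.

It remains to prove invariance. By functoriality, ≈ is generated on sequences of steps by these replacements in context:

- an axiom between passive sequences;
- an exchange of two steps in disjoint positions;
- naturality of a passive generator with respect to one step;
- (E1) with $f$ a single step, or (E2);
- a change inside the argument of a par rule.

In each replacement, either both sides are passive, or both contain an active step and at least one side begins with one, up to ≡. In the first case $B$ is unchanged. It is also unchanged if an active step precedes the replacement. Otherwise the order of $B$ on one side is contained in the order of $B$ on the other. The same inclusion holds for $H(B)$, so the directions agree. ∎

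**Theorem 20.** *The balanced formula $\bar F$, which has 16 atoms, has two BV proofs with the same atomic flow and different interpretations in $\mathbf{Ch}$.*

*Proof.* Using Proposition 5 for the passive steps, reduce the first square as follows:

$$
\begin{aligned}
&(A_P⅋A_{P^*})⊗(a_0◁a_1)⊗(b_0◁b_1)⊗(c_0◁c_1)⊗(d_0◁d_1)\\
\to{}&\big(a_0◁((A_P⅋A_{P^*})⊗a_1⊗b_0)◁b_1\big)⊗(c_0◁c_1)⊗(d_0◁d_1)\\
\to{}&\big(a_0◁(\bar c_1⊗\bar d_0)◁b_1\big)⊗(c_0◁c_1)⊗(d_0◁d_1)\\
\to{}&a_0◁(d_0⊗\bar d_0)◁d_1◁c_0◁(c_1⊗\bar c_1)◁b_1\\
\to{}&K_X◁K_U,
\end{aligned}
$$

where $K_X=a_0◁d_1$ and $K_U=c_0◁b_1$. The second square reduces in the same way to $K_{X^*}◁K_{U^*}$. Each $K_S$ is a chain of the two ports of $S$, so $A_S⊗K_S$ has a normal refutation. We finish with

$$
\begin{aligned}
&(A_X⅋A_{X^*})⊗(A_U⅋A_{U^*})⊗(K_{X^*}◁K_{U^*})⊗(K_X◁K_U)\\
\to{}&\big(((A_X⅋A_{X^*})⊗K_{X^*})◁((A_U⅋A_{U^*})⊗K_{U^*})\big)⊗(K_X◁K_U)\\
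\to{}&(A_X◁A_U)⊗(K_X◁K_U)\ \to\ (A_X⊗K_X)◁(A_U⊗K_U)\ \to\ I.
\end{aligned}
$$

This refutation is forward, and the half-turn gives a backward one. By Lemmas 19 and 11, their canonical interpretations differ. So do those of their mirrors, by Lemma 2. The mirrors have the same flow because $\bar F$ is balanced. ∎

In particular, $\mathbf{Ch}$ is a BV-category that is not strong, even in the non-strict sense of Section 6.1. The existence of a BV-category that is not strong was conjectured in [1].

## 7 Correctness and Yanking

Provability in BV is NP-complete [10]. That hardness is inherited from multiplicative linear logic with mix, where the difficulty lies in finding a linking. We show that it persists when the linking is given. The reduction uses a choice of arcs subject to acyclicity, in the spirit of [13].

**Theorem 21.** *Provability of balanced formulas in BV is NP-complete.*

*Proof.* Membership follows from [10]. For hardness, take an instance of 3SAT with three literal occurrences per clause. Form a digraph $G$ with nodes $o^\to$ and $o^\leftarrow$ for each occurrence $o$. Put a directed triangle on the nodes $o^\leftarrow$ of each clause. Put a 2-cycle on $o_1^\to,o_2^\to$ whenever $o_1,o_2$ are complementary.

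A *choice* selects one of the two nodes for each $o$. It spans an acyclic subgraph exactly when the occurrences with $o^\to$ selected are consistent and meet every clause. So an acyclic choice exists exactly when the instance is satisfiable.

Build a system $H$ from one copy of $H_0$ for each $o$. Give $o^\to$ the entry $X_o$ and exit $U_o$, and give $o^\leftarrow$ the entry $U_o$ and exit $X_o$. For each edge of $G$, add an arc from the exit of its source to the entry of its target. We show that $F_H$ is refutable exactly when an acyclic choice exists. By mirroring and Corollary 13, this proves the theorem.

Suppose $F_H$ is refutable. Then $H$ is solvable by Theorem 12 and Lemma 16. The first move in each copy is at $P$, $P^*$, $Q$ or $Q^*$, since any other would create an arc within a pair. Until that move, its pair is adjacent only to sides of the same copy. Consecutive moves at non-adjacent pairs commute, so we may make all these first moves at the beginning.

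Choose $o^\to$ if the move is at $P_o$ or $Q_o$, and $o^\leftarrow$ otherwise. A move at $P_o$ leaves a segment of type 3 from $X_o$ to $U_o$. A move at $Q_o$ leaves two joined segments of type 1 from $X_o$ to $U_o$. The other cases follow by the half-turn. A cycle of chosen nodes would therefore give a ring, contrary to Lemma 18.

Conversely, take an acyclic choice. In each copy, run the forward or backward derivation of Theorem 20, as chosen. This leaves $Z_o◁Z'_o$, where $Z_o$ and $Z'_o$ are the tensors of the literals that the added arcs contribute to the chosen entry and exit. So $F_H$ reduces to

$$\bigotimes_o(Z_o◁Z'_o)\ ⊗\ \bigotimes_{e\text{ added}}(e_0◁e_1).$$

This formula imposes two kinds of order constraints on atoms: from $Z_o$ to $Z'_o$, and from $e_0$ to $e_1$. A cycle of constraints must alternate between the two kinds, and so would trace a closed walk through chosen nodes. Hence some enumeration $z_1,\dots,z_n$ of the atoms respects all constraints. By Proposition 5, the formula derives $(z_1⊗\bar z_1)◁\cdots◁(z_n⊗\bar z_n)$, and thus $I$. ∎

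It is conjectured in [1] that for every SBV derivation $A\to B$, the yanking of its flow is the flow of another derivation $A\to B$.

**Theorem 22.** *This conjecture fails for*

$$A=(a◁b)⊗(c◁d)⊗(e◁f),\qquad B=(a⊗(d⅋e))⅋((b⅋c)⊗f).$$

*Proof.* There is a normal derivation

$$
\begin{aligned}
A⊗(\bar a⅋(\bar d⊗\bar e))&\to((\bar d⊗\bar e)◁b)⊗(c◁d)⊗(e◁f)\\
&\to(e⊗\bar e)◁\big((c◁(d⊗\bar d)◁b)⊗f\big)\to(c◁b)⊗f.
\end{aligned}
$$

Tensoring with $(\bar b⊗\bar c)⅋\bar f$, we continue to $(c◁b)⊗\bar b⊗\bar c$ and then to $I$. This refutes $A⊗\bar B$ and yields

$$A\to A⊗(\bar B⅋B)\to(A⊗\bar B)⅋B\to B.$$

Each of the six wires meets one $\mathsf{ai}{\downarrow}$ and one $\mathsf{ai}{\uparrow}$, so the flow yanks to a permutation. The equations on flows in [1] preserve the number of these nodes. A derivation with the yanked flow would therefore use only ≡, $\mathsf s$, $\mathsf q{\downarrow}$ and $\mathsf q{\uparrow}$. Suppose there is one.

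The *relation* of two atoms is the connective separating them, with its direction in the case of ◁. These rules can only change ⊗ to ◁ or ⅋, and ◁ to ⅋. Put $W_1=\{a,d,e\}$ and $W_2=\{b,c,f\}$. Each $W_i$ is connected by ⊗-relations in $B$, and hence throughout the derivation.

Consider the last rule instance that changes a relation between $W_1$ and $W_2$. Afterwards all these relations are ⅋, so it is an instance of $\mathsf s$ or $\mathsf q{\downarrow}$. The subformula it produces meets both sets, so any atom outside that subformula is ⅋-related to all atoms inside. By connectedness there is no atom outside. The subformula is thus a par whose two arguments have the atom sets $W_1$ and $W_2$.

If the rule is $\mathsf q{\downarrow}$, connectedness puts each $W_i$ within one argument of its ◁. The premise then places one set entirely before the other. This contradicts $a◁b$ or $c◁d$ in $A$.

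If the rule is $\mathsf s$, some atom of its premise is ⊗-related to the whole other set. But in $A$, each atom is related by ◁ to an atom of the other set. This is again a contradiction. ∎

Since $A$ and $B$ contain only positive literals, a derivation in the up-fragment followed by one in the down-fragment could use neither $\mathsf{ai}$ rule. So the decomposition proved in [17] for other logics also fails for SBV.

## 8 Conclusion and Future Work

BV-categories, as originally defined, are sound for cut elimination, and the identity they impose on proofs is exactly ≈. Atomic flows identify more proofs. They remain sound for all models in which the maps $m_A$ are monic.

**Splitting.** Our normalisation differs from the splitting procedure of [1]. Since it preserves linkings, that procedure is sound under the hypothesis of Theorem 14. We have not shown that each of its runs is sound in every BV-category.

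**Deciding Proof Identity.** We have not studied the complexity of ≈. Theorem 20 shows that proof nets for ≈ must record more than a linking.

**Further Coherence Laws.** The equation between the two proofs of Theorem 20 could be added to Definition 1. We do not know whether finitely many such axioms suffice to make atomic flows sound.

## References

[1] M. Acclavio, L. Straßburger, V. Zamdzhiev. Proof identity and categorical models of BV. FSCD 2026. arXiv:2604.25501.

[2] R. Atkey, W. Kokke. A semantic proof of generalised cut elimination for deep inference. MFPS 2024. arXiv:2404.06233.

[3] M. Barr. *∗-Autonomous Categories*, with an appendix by P.-H. Chu. LNM 752, 1979.

[4] D. Bechet, P. de Groote, C. Retoré. A complete axiomatisation for the inclusion of series-parallel partial orders. RTA 1997.

[5] R. Blute, P. Panangaden, S. Slavnov. Deep inference and probabilistic coherence spaces. *Appl. Categ. Structures* 20(3), 2012.

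[6] B. Day. On closed categories of functors. LNM 137, 1970.

[7] A. Guglielmi. A system of interaction and structure. *ACM Trans. Comput. Logic* 8(1), 2007.

[8] J. Hefford, M. Wilson. A BV-category of spacetime interventions. arXiv:2502.19022.

[9] K. Hirata, T. Tsukada. Causality in pure quantum computation with quantum control. arXiv:2607.15926.

[10] O. Kahramanoğulları. System BV is NP-complete. *Ann. Pure Appl. Logic* 152, 2008.

[11] L. T. D. Nguyễn, L. Straßburger. A system of interaction and structure III: The complexity of BV and pomset logic. *Log. Methods Comput. Sci.* 19(4), 2023.

[12] M. Okada. Phase semantic cut-elimination and normalization proofs of first- and higher-order linear logic. *Theoret. Comput. Sci.* 227, 1999.

[13] C. Papadimitriou. The serializability of concurrent database updates. *J. ACM* 26(4), 1979.

[14] C. Retoré. Pomset logic: The other approach to noncommutativity in logic. In *Joachim Lambek: The Interplay of Mathematics, Logic, and Linguistics*, 2021.

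[15] M. Román. String diagrams for physical duoidal categories. arXiv:2406.19816.

[16] B. Shapiro, D. Spivak. Duoidal structures for compositional dependence. arXiv:2210.01962.

[17] L. Straßburger. Interpolation via generalized splitting. arXiv:2607.23798.
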